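\documentclass[twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\fl}[1]{\lfloor#1\rfloor}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\sq}{Sq}
\newcommand{\ds}{\Sigma^{-1}}

\begin{document}

\title{Toda brackets, cup-one squares, and rotations of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short direct proof of the theorems of Baues and Muro on Toda brackets and cup-one squares in connective ring spectra. All twelve of their laws are obtained by comparing explicit homotopies of orthogonal spectra.
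\end{abstract}
\maketitle
\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section*{Introduction}

Toda \cite{toda} found a list of relations among triple brackets in the stable stems. Baues and Muro \cite{bm} extended these relations to all connective ring spectra and their modules (Theorems \ref{main1} and \ref{main2}). For commutative ring spectra they also normalized the cup-one square, which Bruner \cite[V.1]{hirs} had studied as an operation with indeterminacy, and determined its value on sums and products (Theorem \ref{main3}). Their proof passes to the ($E_\infty$-)quadratic pair algebras of \cite{bm2}, where the laws are checked by calculations involving double covers of the symmetric groups.

We prove the same three theorems without algebraic models. In a commutative orthogonal ring spectrum, products of representatives commute strictly, and the symmetry of the smash square of a complex sphere is joined to the identity by a half-turn. Each bracket law then compares two or three null-homotopies of one map. Half-turns are compatible with direct sums, which gives the product formula for the cup-one square. The sum formula reduces to an inspection of the map $z\mapsto z^2$. Apart from the foundations in \cite{mmss}, the only input is the classical fact that a full turn of $S^2$ represents the generator $\eta$ of $\pi_1S\cong\Z/2$.

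Several of the ideas are old. The arguments in Section \ref{sbr} are topological forms of the usual ones for Massey products, see \cite{um,toda}; shuffling formulas in monoidal stable $\infty$-categories can be found in \cite[Section 3]{cdn}. Relating $\br{a,b,a}$ to a commuting homotopy goes back to Hirsch \cite{hirsch} and Toda \cite[Chapter III]{toda}. Complex spheres are the standard means of making power operations multiplicative, see \cite{quillen} and \cite[Section 7]{hl}. Lemma \ref{exch} is a form of the known fact that exchanging two equal summands in an infinite loop space yields multiplication by $\eta$, compare \cite{jo}. What we add is the way these ideas combine to give the exact laws, with their signs and constants.

Section \ref{slaws} contains the statements. Section \ref{sloops} sets up the rules for computing with loops, and the remaining sections verify the laws.

\section{The operations and their laws}\label{slaws}

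In the statements, \emph{(commutative) ring spectra} are (commutative) monoids in symmetric spectra of topological spaces \cite{mmss}. Rings and modules are non-negatively graded, and elements are homogeneous. We write $S$ for the sphere spectrum, $S^n$ for its $n$-fold suspension, and $\tau$ for any instance of the symmetry of the smash product.

Let $R$ be a connective ring spectrum and $K$ a connective right $R$-module, possibly $R$ itself. The \emph{product} of $x\colon X\to K$ and $y\colon Y\to R$ is the composite
$$x\cdot y\colon X\wedge Y\longrightarrow K\wedge R\longrightarrow K,$$
and $y^2$ means $y\cdot y$. Juxtaposition of maps denotes composition. Paths and loops are taken in mapping spaces, and operations on maps are applied to them pointwise. A \emph{null-homotopy} of $u$ is a path from $u$ to $0$, and a \emph{track} is a homotopy class of paths relative to the endpoints.

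The operations take values in the \emph{desuspension}, given by $(\ds\pi_*K)_n=\pi_{n+1}K$. Products with desuspended elements follow the rule
\begin{equation}\label{sign}
a\cdot(\ds m)\cdot b=(-1)^{\abs a}\ds(a\cdot m\cdot b).
\end{equation}

To define Toda brackets, replace $R$ and $K$ by $\Omega$-spectra. Let $a\in\pi_pK$, $b\in\pi_qR$ and $c\in\pi_rR$ satisfy $ab=0$ and $bc=0$. Represent them by maps $x,y,z$ defined on $S^p,S^q,S^r$, and choose null-homotopies $e$ of $x\cdot y$ and $f$ of $y\cdot z$. Going along $e\cdot z$ and back along $x\cdot f$ gives a loop of maps $S^{p+q+r}\to K$, hence an element of $\pi_{p+q+r+1}K$. These elements form the \emph{Toda bracket} $\br{a,b,c}$. Since maps $S^n\to K$ are the same as module maps $\Sigma^nR\to K$, this is the definition by tracks used in \cite{bm}.

\begin{defn}\label{dring}
\emph{Secondary operations} on a ring $A$, with coefficients in a bimodule $M$, consist of a bimodule homomorphism $\cdot\,\eta\colon A\otimes\Z/2\to M$ and, whenever $ab=0$ and $bc=0$, a coset
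$$\br{a,b,c}\subset M_{\abs a+\abs b+\abs c}\quad\text{of}\quad M_{\abs a+\abs b}\cdot c+a\cdot M_{\abs b+\abs c}.$$
The following laws are required whenever their terms are defined.
\begin{itemize}
\item[(T1)] $0\in\br{a,b,c}$ if one of $a,b,c$ is zero.
\item[(T2)] $\br{a+a',b,c}\subset\br{a,b,c}+\br{a',b,c}$,\\
$\br{a,b+b',c}=\br{a,b,c}+\br{a,b',c}$,\\
$\br{a,b,c+c'}\subset\br{a,b,c}+\br{a,b,c'}$.
\item[(T3)] $a\cdot\br{b,c,d}\subset\br{ab,c,d}$ and $\br{a,b,c}\cdot d\subset\br{a,b,cd}$.
\item[(T4)] $\br{ab,c,d}\subset\br{a,bc,d}\supset\br{a,b,cd}$.
\item[(T5)] $0\in\br{a,b,c}\cdot d+a\cdot\br{b,c,d}$.
\item[(T6)] $a\cdot\eta\in\br{2,a,2}$.
\end{itemize}
\end{defn}

\begin{thm}[{\cite[Theorem 1.3]{bm}}]\label{main1}
For any connective ring spectrum $R$, Toda brackets and multiplication by the Hopf map $\eta$ are secondary operations on $\pi_*R$ with coefficients in $\ds\pi_*R$.
\end{thm}

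As $\eta$ is central and $2\eta=0$, only (T1)--(T6) need proof. They are contained in Propositions \ref{passoc} and \ref{prep}.

\begin{defn}
Let $A$ and $M$ be as in Definition \ref{dring}. \emph{Secondary operations} on a right $A$-module $N$, with coefficients in a right $A$-module $L$, consist of a module homomorphism $N\otimes_AM\to L$ and cosets $\br{a,b,c}\subset L_{\abs a+\abs b+\abs c}$ of $L_{\abs a+\abs b}\cdot c+a\cdot M_{\abs b+\abs c}$. These are defined for $a\in N$ and $b,c\in A$ with $ab=0$ and $bc=0$, and must satisfy (T1)--(T5).
\end{defn}

\begin{thm}[{\cite[Theorem 1.6]{bm}}]\label{main2}
For any connective right module $K$ over a connective ring spectrum $R$, Toda brackets and the pairing \eqref{sign} are secondary operations on $\pi_*K$ with coefficients in $\ds\pi_*K$.
\end{thm}

This is Proposition \ref{passoc}.

Now let $R$ be commutative, and let $j\colon R\to LR$ be a fibrant replacement among associative ring spectra. The multiplication $\mu$ of $LR$ comes with a track $\alpha$ from $\mu\tau$ to $\mu$ which extends the strict commutativity of $R$, that is, $\alpha(j\wedge j)$ is trivial. Represent $a\in\pi_{2n}R$ by $\bar a\colon S^{2n}\to LR$, and let $\hat\tau$ be a path from $1$ to $\tau$ in the self-maps of $S^{2n}\wedge S^{2n}$. The path $\bar a^2\hat\tau$ followed by $\alpha(\bar a\wedge\bar a)$ is a loop. Its class is the \emph{cup-one square}
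$$\sq_1(a)\in\pi_{4n+1}R$$
associated with $\hat\tau$.

We choose $\hat\tau$ as follows. The symmetry of $\CC^n\oplus\CC^n$ is $1$ on the diagonal and $-1$ on the antidiagonal $\{(z,-z)\}\cong\CC^n$. For $0\le t\le1$, let $\hat\tau_t$ fix the diagonal and act on the antidiagonal by the alternating half-turns
\begin{equation}\label{track}
\operatorname{diag}(e^{\pi it},e^{-\pi it},e^{\pi it},e^{-\pi it},\dots).
\end{equation}

\begin{defn}
Secondary operations on a graded commutative ring $A$, with coefficients in an $A$-module $M$, are \emph{commutative} if they come with functions $\sq_1\colon A_{2n}\to M_{4n}$, $n\ge0$, and the following laws hold whenever their terms are defined.
\begin{itemize}
\item[(T7)] $\br{a,b,c}=(-1)^{\abs a\abs b+\abs b\abs c+\abs c\abs a+1}\br{c,b,a}$.
\item[(T8)] $0\in(-1)^{\abs a\abs c}\br{a,b,c}+(-1)^{\abs b\abs a}\br{b,c,a}+(-1)^{\abs c\abs b}\br{c,a,b}$.
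\item[(T9)] $\br{a,b,a}$ meets $(-1)^{\abs a\abs b}\br{b,a,2a}$ if $\abs a$ is odd.
\item[(T10)] $(-1)^{\abs a\abs b}b\cdot\sq_1(a)\in\br{a,b,a}$ if $\abs a$ is even.
\item[(T11)] $\sq_1(a+b)=\sq_1(a)+\sq_1(b)+\bigl(\frac{\abs a}2+1\bigr)ab\cdot\eta$.
\item[(T12)] $\sq_1(ab)=a^2\cdot\sq_1(b)+\sq_1(a)\cdot b^2+\frac{\abs a\abs b}4a^2b^2\cdot\eta$.
\end{itemize}
\end{defn}

\begin{thm}[{\cite[Theorem 1.9]{bm}}]\label{main3}
For any connective commutative ring spectrum $R$, the operations of Theorem \ref{main1} and the cup-one squares associated with \eqref{track} are commutative secondary operations on $\pi_*R$ with coefficients in $\ds\pi_*R$.
\end{thm}

The laws (T7)--(T12) are proved in Propositions \ref{pcomm}, \ref{psq} and \ref{prep}.

\begin{rem}\label{conv}
Running the loops backwards changes the sign of all brackets, or of all cup-one squares. Neither change affects the laws: use $2\eta=0$ and, for (T10), the law (T7). The theorem in \cite{bm} asserts the laws for an explicit choice of tracks, so \eqref{track} suffices to prove it. Remark \ref{pin} shows in addition that the choice made there gives our operation, up to this overall sign.
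\end{rem}

\section{Spheres and loops}\label{sloops}

Prolongation from symmetric to orthogonal spectra is a Quillen equivalence on ring spectra, on modules over a cofibrant ring spectrum, and on commutative ring spectra \cite[Theorems 0.4, 0.5 and 0.7]{mmss}. It is strong symmetric monoidal and preserves homotopies and the spectra $S^n$. Hence it identifies the operations above, which are invariant under weak equivalences. From now on all spectra are orthogonal. By \cite[Theorems 12.1 and 15.1]{mmss} we may assume that $R$ and $K$ are $\Omega$-spectra in positive levels, and that $R$ is still strictly commutative if it was so originally. In that case
$$x\cdot y=(y\cdot x)\tau$$
for all maps $x,y$ into $R$.

Let $F_WS^U$ be the free spectrum on the one-point compactification $S^U$ in level $W$. A map $F_WS^U\to K$ is thus a based map $x\colon S^U\to K(W)$. Isometries $g$ of $U$ and $h$ of $W$ induce an automorphism $(g,h)$ of $F_WS^U$, which acts on such maps by $x\mapsto h^{-1}xg$. There is a natural isomorphism
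$$F_WS^U\wedge F_{W'}S^{U'}\cong F_{W\oplus W'}S^{U\oplus U'}$$
under which $\tau$ is induced by the symmetries of the two direct sums \cite[Lemma 1.8]{mmss}.

\begin{defn}
A \emph{sphere} is a spectrum $X=F_WS^U$, where $W\ne0$ is a Hermitian space and $U$ is an oriented Euclidean space with $\abs X=\dim_\RR U-\dim_\RR W\ge0$. It is \emph{complex} if $U$ is Hermitian too. A \emph{pinch map} $\delta\colon X\to X\vee X$ is a map induced by a map of spaces $S^U\to S^U\vee S^U$ with both components of degree one. The \emph{sum} of $x,x'\colon X\to K$ is $x+x'=(x,x')\delta$.
\end{defn}

An oriented isometry $U\cong\RR^{\abs X}\oplus W$ gives a stable equivalence $\varepsilon\colon X\to S^{\abs X}$. We use it to define degrees of maps between spheres, and to identify homotopy classes of maps $X\to K$ with elements of $\pi_{\abs X}K$. Since $W$ has even dimension, products of maps represent products of classes, and $\tau\colon X\wedge Y\to Y\wedge X$ has degree $(-1)^{\abs X\abs Y}$.

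Any two pinch maps of $X$ are homotopic, because $\dim U\ge2$. The smash product of a pinch map with an identity is a pinch map. We always use these induced pinch maps, so that products distribute strictly over sums. We write $p_i$ for the projections of a wedge and $\nabla$ for the fold map.

A loop $\lambda$ of maps $X\to K$, with any base point, is a map $S^1_+\wedge X\to K$. Stably $S^1_+\simeq S^0\vee S^1$, by the two collapse maps. Restriction to the second summand defines the \emph{class}
$$[\lambda]\in\pi_{\abs X+1}K=(\ds\pi_*K)_{\abs X}.$$
This makes sense for any target spectrum. In particular a loop of self-maps of $X$ has a class in $\pi_{\abs X+1}X\cong\pi_1S$. For our $K$, the mapping space is the loop space $\Omega^UK(W)$, and $[\lambda]$ is obtained by translating $\lambda$ to the base point. So every class is realized by a loop at any given map.

We write $e*e'$ for the path $e$ followed by $e'$, and $\bar e$ for the reverse of $e$. The \emph{difference} of two paths with the same endpoints is $D(e,e')=[e*\bar e']$.

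\begin{lem}\label{rules}
The following rules hold.
\begin{itemize}
\item[(L1)] The class of a loop is invariant under free homotopy and additive under concatenation. Hence $D(e,e')+D(e',e'')=D(e,e'')$ and $D(h*e,h*e')=D(e,e')$.
\item[(L2)] If $x$ and $y$ represent $a$ and $b$, then $[x\cdot\lambda]=a\cdot[\lambda]$ and $[\lambda\cdot y]=[\lambda]\cdot b$. For a loop $\lambda$ of self-maps, $[x\lambda]=a\cdot[\lambda]$. Composition with a map of spheres of degree $k$ multiplies classes by $k$.
\item[(L3)] $[\lambda+\lambda']=[\lambda]+[\lambda']$, and $[\nabla\lambda]=\sum_i[p_i\lambda]$ for a loop of maps into a finite wedge of copies of one spectrum.
\item[(L4)] If $e$ and $f$ are composable paths of maps, then $ef_0*e_1f$ and $e_0f*ef_1$ are both homotopic to $t\mapsto e_tf_t$ relative to the endpoints. In particular $ef_0\simeq e_0f$ if $e$ and $f$ are null-homotopies. The same holds for products in place of composites.
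\end{itemize}
\end{lem}

\begin{proof}
(L1) holds because pinching the circle induces the diagonal on the stable summand $S^1$ of $S^1_+$. (L2) is naturality; moving $S^1$ past the source of $x$ produces the sign in \eqref{sign}. (L3) holds because finite wedges are biproducts in the stable category, where $\delta$ is the diagonal and $\nabla=\sum p_i$. For (L4) use the square $(s,t)\mapsto e_sf_t$.
\end{proof}

Let $r_t$, $0\le t\le 1$, be multiplication by $e^{2\pi it}$ on $S^\CC$. The class of this loop is $\eta$, since $J\colon\pi_1SO\to\pi_1S$ is an isomorphism \cite{wh}. The loop $(r_t,r_t)$ on $F_\CC S^\CC$ has class zero, because $\varepsilon(r_t,r_t)=\varepsilon$. By (L1) and (L4) the loop $(1,r_t)$ therefore has class $-\eta=\eta$. Smashing with the remaining coordinates we obtain:
\begin{equation}\label{turn}
\text{a full turn of one complex coordinate of $U$ or of $W$ has class $\eta$.}
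\end{equation}

\begin{lem}\label{exch}
Let $P$ be a sphere and let $s$ exchange the summands of $P\vee P$. Let $H$ be a path of maps $P\to P\vee P$ such that $H_0$ is homotopic to a pinch map and $H_1=sH_0$. Then $\nabla H$ and $p_1H*p_2H$ are loops, and
$$[\nabla H]=[p_1H*p_2H]+\eta.$$
\end{lem}

\begin{proof}
They are loops since $\nabla s=\nabla$ and $p_1s=p_2$. We claim that $[\nabla H]-[p_1H*p_2H]$ does not depend on $H$. If $h$ is a path ending at $H_0$, replacing $H$ by $h*H*\overline{sh}$ changes both loops by free homotopies. So it suffices to compare paths with the same starting point. Up to homotopy these differ by a loop $\lambda$, and replacing $H$ by $\lambda*H$ adds $[p_1\lambda]+[p_2\lambda]$ to both classes, by (L1) and (L3). This proves the claim.

It remains to compute one example. We do so on $S^\CC$, and then smash with $F_WS^{U'}$, where $P=F_WS^{\CC\oplus U'}$. Let $q(z)=z^2$, and let $c\colon S^\CC\to S^\CC$ be a map of degree one collapsing the ray $[-\infty,0]$ to the base point. Define $\phi\colon S^\CC\to S^\CC\vee S^\CC$ as $cq$ into the first summand on the right half-plane, and as $cq$ into the second summand on the left half-plane. Both components have degree one, and $\phi(-z)=s\phi(z)$. Take $H_t=\phi r_{t/2}$. Then $\nabla H=crq$ has class $2\eta=0$, whereas $p_1H*p_2H=p_1\phi r$ has class $\eta$.
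\end{proof}

\section{Toda brackets}\label{sbr}

In this section $x,y,z,w$ are maps on spheres $X,Y,Z,\dots$ representing $a,b,c,d$. Any such representatives can be used to compute brackets.

\begin{lem}\label{lbr}
The bracket $\br{a,b,c}$ is the set of differences $D(e\cdot z,x\cdot f)$, where $e$ and $f$ run over the null-homotopies of $x\cdot y$ and $y\cdot z$. It is a coset of $\pi_{\abs a+\abs b+1}K\cdot c+a\cdot\pi_{\abs b+\abs c+1}R$.
\end{lem}

\begin{proof}
Varying $e$ and $f$ by loops shows, by (L1) and (L2), that the differences form such a coset. Let $h$ be a path from $x'$ to $x$ and put $e'=(h\cdot y)*e$. Then $e'\cdot z$ and $x'\cdot f$ are obtained from $e\cdot z$ and $x\cdot f$ by prefixing $h\cdot y\cdot z$, the second one up to homotopy by (L4). So the coset is unchanged. A homotopy of $z$ is treated symmetrically. For a homotopy $h$ of $y$ use $(x\cdot h)*e$ and $(h\cdot z)*f$.

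Weak equivalences of $R$ and $K$ also preserve the coset, so we may assume that both are $\Omega$-spectra. Then $x,y,z$ can be deformed so as to factor through the maps $\varepsilon$. By (L2) we recover the definition in Section \ref{slaws}.
\end{proof}

\begin{prop}\label{passoc}
The laws {\rm(T1)--(T5)} hold for $a,a'\in\pi_*K$ and all other entries in $\pi_*R$.
\end{prop}

\begin{proof}
Unless otherwise stated, $e,f,g$ are null-homotopies of $x\cdot y$, $y\cdot z$, $z\cdot w$, whenever these exist.

(T1) Represent the zero entry by the zero map, and take constant null-homotopies for the products involving it. Both $e\cdot z$ and $x\cdot f$ are then constant.

(T2) Let $x'\colon X\to K$ represent $a'$ and let $e'$ be a null-homotopy of $x'\cdot y$. By (L3),
$$D\bigl((e+e')\cdot z,(x+x')\cdot f\bigr)=D(e\cdot z,x\cdot f)+D(e'\cdot z,x'\cdot f).$$
For the second variable use $e+e'$ and $f+f'$, and for the third use $e$ and $f+f'$. In each case the two sides of (T2) are cosets with a common element. The indeterminacy on the left is contained in that on the right, with equality for the second variable.

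(T3) By (L2),
\begin{align*}
a\cdot D(f\cdot w,y\cdot g)&=D\bigl((x\cdot f)\cdot w,(x\cdot y)\cdot g\bigr)\in\br{ab,c,d},\\
D(e\cdot z,x\cdot f)\cdot d&=D\bigl(e\cdot(z\cdot w),x\cdot(f\cdot w)\bigr)\in\br{a,b,cd}.
\end{align*}

(T4) An element of $\br{ab,c,d}$ has the form $D(h\cdot w,x\cdot y\cdot g)$ for a null-homotopy $h$ of $x\cdot y\cdot z$. It lies in $\br{a,bc,d}$ because $y\cdot g$ is a null-homotopy of $(y\cdot z)\cdot w$. The other inclusion is symmetric.

(T5) The two left-hand sides displayed under (T3) add up to $D(e\cdot z\cdot w,x\cdot y\cdot g)$ by (L1). This is zero by (L4) for $e$ and $g$.
\end{proof}

\begin{prop}\label{pcomm}
If $R$ is commutative, then {\rm(T7)} and {\rm(T8)} hold.
\end{prop}

\begin{proof}
Let $p,q,r$ be the degrees of $a,b,c$. Put $E=e\cdot z$ and $F=x\cdot f$, with $e$ and $f$ as in Lemma \ref{lbr}.

(T7) The paths $f\tau$ and $e\tau$ run over the null-homotopies of $z\cdot y$ and $y\cdot x$. The permutation $X\wedge Y\wedge Z\to Z\wedge Y\wedge X$ has degree $(-1)^{pq+qr+rp}$, and precomposition with it takes $(f\tau)\cdot x$ to $F$ and $z\cdot(e\tau)$ to $E$. Hence
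$$D(E,F)=-D(F,E)=(-1)^{pq+qr+rp+1}D\bigl((f\tau)\cdot x,z\cdot(e\tau)\bigr).$$

(T8) Let $g$ be a null-homotopy of $z\cdot x$, and let $\rho$ and $\rho'$ be the cyclic permutations from $X\wedge Y\wedge Z$ to $Y\wedge Z\wedge X$ and to $Z\wedge X\wedge Y$. By commutativity
$$(f\cdot x)\rho=F,\qquad(y\cdot g)\rho=(g\cdot y)\rho',\qquad(z\cdot e)\rho'=E.$$
Call the middle path $G$. Then
\begin{gather*}
D(E,F)\in\br{a,b,c},\\
D(F,G)\in(-1)^{p(q+r)}\br{b,c,a},\qquad D(G,E)\in(-1)^{r(p+q)}\br{c,a,b}.
\end{gather*}
These three elements have sum zero. Multiplying by $(-1)^{pr}$ gives (T8).
\end{proof}

\section{Half-turns and cup-one squares}

For a Hermitian space $V$ and $t\in\RR$, let $\gamma^V_t$ be the unitary automorphism of $V\oplus V$ which is $1$ on the diagonal and $e^{\pi it}$ on the antidiagonal. For a complex sphere $X=F_WS^U$ we obtain automorphisms $\gamma_t=(\gamma^U_t,\gamma^W_t)$ of $X\wedge X$, with
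$$\gamma_0=1,\qquad\gamma_{t+1}=\tau\gamma_t.$$
We write $\gamma$ for the path $\gamma_t$, $0\le t\le1$. If $\abs X=2n$ and $\dim_\CC W=k$, then $\gamma_t$, $0\le t\le2$, turns $n+k$ coordinates of $U\oplus U$ and $k$ coordinates of $W\oplus W$ once each. By \eqref{turn},
\begin{equation}\label{double}
[\gamma*\tau\gamma]=n\eta.
\end{equation}

In order to cover (T6) we do not yet assume that $R$ is commutative. Call a map $x$ into $R$ \emph{central} if $x\cdot u=(u\cdot x)\tau$ for all maps $u$ into $R$. Maps which factor through the unit $S\to R$ are central, and so are sums and products of central maps. If $x\colon X\to R$ is central and $X$ is a complex sphere, then $x^2\gamma$ is a loop. We put
$$Q(x)=[x^2\gamma].$$

\begin{lem}\label{lq}
Let $x\colon X\to R$ and $y\colon Y\to R$ be central maps on complex spheres, representing $a$ and $b$. Then
\begin{enumerate}
\item $Q(x\cdot y)=a^2\cdot Q(y)+Q(x)\cdot b^2$,
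\item $Q(x+y)=Q(x)+Q(y)+(n+1)\,ab\cdot\eta$, if $X=Y$ and $\abs X=2n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The shuffle $\chi\colon X\wedge Y\wedge X\wedge Y\to X\wedge X\wedge Y\wedge Y$ has degree one. We have $(x\cdot y)^2=(x^2\cdot y^2)\chi$ by centrality, and $\chi\gamma_t=(\gamma_t\wedge\gamma_t)\chi$ because $\gamma^V$ is compatible with direct sums. So $Q(x\cdot y)$ is the class of $t\mapsto(x^2\gamma_t)\cdot(y^2\gamma_t)$. Now apply (L4), (L1) and (L2).

(2) Put $P=X\wedge X$. The smash square of $X\vee X$ is a wedge of four copies $P_{11},P_{22},P_{12},P_{21}$ of $P$. Define $g$ from this wedge to $R\vee R\vee R$ by $x^2$ into the first summand, $y^2$ into the second, and $x\cdot y$ and $y\cdot x$ into the third. By centrality $g\tau=g$, so
$$\lambda=g(\delta\wedge\delta)\gamma$$
is a loop, and $\nabla\lambda=(x+y)^2\gamma$. By (L3) we must add the classes of the three components of $\lambda$. The first two are $(xp_1\delta)^2\gamma$ and $(yp_2\delta)^2\gamma$. Their classes are $Q(x)$ and $Q(y)$, since $p_i\delta\simeq1$.

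Let $\delta'\colon P\to P_{12}\vee P_{21}$ be $\delta\wedge\delta$ followed by the projection. This is a pinch map, and $(1\vee\gamma)\delta'$ joins it to $\phi=(1\vee\tau)\delta'$. As $y\cdot x=(x\cdot y)\tau$, the third component of $\lambda$ is $(x\cdot y)\nabla\phi\gamma$. Naturality of $\tau$ gives $\delta'\tau=s(\tau\vee\tau)\delta'$, whence $\phi\tau=s\phi$. So Lemma \ref{exch} applies to $H=\phi\gamma$, and
$$p_1H*p_2H=p_1\phi\,(\gamma*\tau\gamma).$$
By \eqref{double} we get $[\nabla\phi\gamma]=n\eta+\eta$. The third component therefore has class $(n+1)\,ab\cdot\eta$.
\end{proof}

\begin{lem}\label{compare}
If $R$ is commutative and $a\in\pi_{2n}R$ is represented by a map $x$ on any complex sphere $X$, then the cup-one square associated with \eqref{track} is
$$\sq_1(a)=Q(x)+\fl{n/2}\,a^2\cdot\eta.$$
\end{lem}

\begin{proof}
The path \eqref{track} differs from $\gamma^{\CC^n}$ by $\fl{n/2}$ full turns, which contribute $\fl{n/2}\,a^2\cdot\eta$ by \eqref{turn}. So we must show that $Q(x)$ is the cup-one square associated with $\gamma^{\CC^n}$.

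Use a unitary isomorphism $U\cong\CC^n\oplus W$ to define $\varepsilon\colon X\to S^{2n}$. Then $(\varepsilon\wedge\varepsilon)\gamma=\gamma^{\CC^n}(\varepsilon\wedge\varepsilon)$. Precomposition with $\varepsilon\wedge\varepsilon$ thus takes the loop defining this cup-one square to
$$v^2\gamma*\alpha(v\wedge v),\qquad v=\bar a\varepsilon\colon X\to LR.$$
This loop depends continuously on $v$, and $v$ is homotopic to $jx$. For $v=jx$ the second path is trivial as a track and the first one is $jx^2\gamma$.
\end{proof}

\begin{prop}\label{psq}
If $R$ is commutative, then {\rm(T11)} and {\rm(T12)} hold.
\end{prop}

\begin{proof}
All maps into $R$ are central, so we can combine Lemmas \ref{lq} and \ref{compare}. For (T11) note that $(a+b)^2\cdot\eta=a^2\cdot\eta+b^2\cdot\eta$. For (T12), with $\abs a=2n$ and $\abs b=2m$, note that
$$\fl{(n+m)/2}-\fl{n/2}-\fl{m/2}\equiv nm\pmod 2.$$
\end{proof}

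\section{Brackets with a repeated entry}

The three remaining laws are different descriptions of a single element.

\begin{lem}\label{lrep}
Let $x\colon X\to R$ and $y\colon Y\to R$ be maps on spheres representing $a$ and $b$, with $x$ central and $ba=0$. There is an element $\xi$ such that
\begin{enumerate}
\item $(-1)^{\abs a\abs b}\xi\in\br{a,b,a}$,
\item $\xi=b\cdot Q(x)$ if $X$ is complex,
\item $\xi\in\br{b,a,2a}$ if $\abs a$ is odd.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e$ be a null-homotopy of $y\cdot x$. Put $E=e\cdot x$, and let $\theta=1\wedge\tau$ on $Y\wedge X\wedge X$. Since $x^2\tau=x^2$, both $E$ and $E\theta$ are null-homotopies of $y\cdot x^2$. We set
$$\xi=D(E,E\theta).$$

(1) The path $e\tau$ is a null-homotopy of $x\cdot y$. The map $\rho=\tau\wedge1\colon X\wedge Y\wedge X\to Y\wedge X\wedge X$ has degree $(-1)^{\abs a\abs b}$. We have $(e\tau)\cdot x=E\rho$ and, by centrality, $x\cdot e=E\theta\rho$. So $D(E\rho,E\theta\rho)=(-1)^{\abs a\abs b}\xi$ lies in $\br{a,b,a}$.

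(2) By (L4) for $E$ and $1\wedge\gamma$ we have $E\simeq\bigl(y\cdot(x^2\gamma)\bigr)*E\theta$.

(3) Write $X=F_WS^U$. The path $\gamma^W$ deforms $\tau\colon X\wedge X\to X\wedge X$ into the map induced by the symmetry of the space $S^U\wedge S^U$ alone, which has degree $-1$. Hence the self-map $1+\tau$ of $X\wedge X$, formed with the pinch map $1\wedge\delta$, has a null-homotopy $h$. Since
$$x^2(1+\tau)=x^2+x^2=x\cdot(x+x),$$
the path $f=x^2h$ is a null-homotopy of $x\cdot(x+x)$. By (L4) for $E$ and $1\wedge h$,
$$y\cdot f\simeq E\bigl(1\wedge(1+\tau)\bigr)=E+E\theta.$$
Therefore $\br{b,a,2a}$ contains
$$D\bigl(e\cdot(x+x),y\cdot f\bigr)=D(E+E,E+E\theta)=\xi,$$
where the last step is (L3).
\end{proof}

\begin{prop}\label{prep}
The law {\rm(T6)} holds for any $R$. If $R$ is commutative, so do {\rm(T9)} and {\rm(T10)}.
\end{prop}

\begin{proof}
(T6) Let $u$ be $\varepsilon\colon F_\CC S^\CC\to S$ followed by the unit of $R$. It is central, and $Q(u)=0$ because the loop $u^2\gamma$ is constant. By Lemma \ref{lq}(2), the central representative $u+u$ of $2$ has $Q(u+u)=1\cdot\eta$. Apply Lemma \ref{lrep}(1,2) with $x=u+u$.

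(T9) This is Lemma \ref{lrep}(1,3).

(T10) As $ba=0$, Lemma \ref{compare} gives $b\cdot\sq_1(a)=b\cdot Q(x)$. Now apply Lemma \ref{lrep}(1,2).
\end{proof}

The proofs of Theorems \ref{main1}, \ref{main2} and \ref{main3} are now complete.

\begin{rem}\label{pin}
Although it is not needed above, we compare \eqref{track} with the tracks of \cite[Section 5]{bm}. By \cite[Theorem 6.11]{bm3} these can be read in the Clifford algebra on generators $e_i$ with $e_i^2=1$. Put $v_{i,j}=(e_i-e_j)/\sqrt2$ and $t_i=v_{i,i+1}$. The track chosen there is $w_{2n}$, where
$$w_m=(t_m\cdots t_1)(t_{m+1}\cdots t_2)\cdots(t_{2m-1}\cdots t_m).$$
Moving the last letter of every group but the first to the right gives
$$w_m=(-1)^{(m-1)\binom{m-1}2}\,g^{-1}t_1w'g,\qquad g=t_2\cdots t_m,$$
where $w'$ is $w_{m-1}$ with all indices raised by two. The sign is $-1$ exactly when $4$ divides $m$. On vectors, conjugation by $g$ is $(-1)^{m-1}$ times the permutation of coordinates $2\mapsto m+1$, $i\mapsto i-1$ for $3\le i\le m+1$. By induction $w_m=(-1)^{\fl{m/4}}f_1\cdots f_m$ with $f_i=v_{i,i+m}$. Hence
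$$w_{2n}=(f_1f_2)(-f_3f_4)(f_5f_6)(-f_7f_8)\cdots.$$
The elements $\pm f_{2j-1}f_{2j}$ lift the two half-turns of the $j$th complex coordinate of the antidiagonal. So $w_{2n}$ is \eqref{track}, possibly with all half-turns reversed, according to one convention that is the same for all $n$. Reversal adds $n\,a^2\cdot\eta$ to $\sq_1(a)$, and $n\,a^2\cdot\eta=2Q(x)$ by \eqref{double}. It therefore replaces $\sq_1$ by $-\sq_1$, which obeys the same laws by Remark \ref{conv}.
\end{rem}

\end{document}
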